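\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{future}{Future directions}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
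\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{Obstructions to jet ampleness for toric vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25; 14J60, 52B20}

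\begin{abstract}
  We determine which torus-invariant finite schemes can be minimal
  obstructions to the higher-order positivity of a toric vector bundle of
  given rank.  It follows that jet ampleness in rank $r \geq 2$ is detected on
  $r+1$ fixed points at a time.  We also find the order of very ampleness that
  forces $\ell$-jet ampleness.  Both results are optimal in every dimension at
  least two.  They replace the equivalences between separating jets, jet
  ampleness, and very ampleness stated by Di~Rocco, Jabbusch, and Smith, which
  we show to be false already in rank two.  On $\PP^d$ with $d \geq 2$, those
  equivalences hold precisely in rank at most $d+1$.
\end{abstract}

\maketitle

\section{Overview of Results}
\label{sec:intro}

\noindent
For a line bundle on a smooth complete toric variety, all the usual forms of
higher-order positivity are decided by the degrees on torus-invariant curves.
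For vector bundles, curves still decide ampleness, but they no longer decide
global generation.  The aim of this paper is to identify exactly what else has
to be tested, and to show how the answer depends on the rank.

Fix a smooth complete toric variety $X$ of dimension $d$, and a toric vector
bundle $\cE$ of rank $r$ on $X$.  We say that $\cE$ \define{separates} a finite
subscheme $Z \subset X$ if the map $H^0(X,\cE) \to H^0(Z, \cE|_Z)$ is
surjective.  Besides its length, we attach three integers to $Z$.  The first
is its number of points $p(Z)$.  The \define{order} $\ord(Z)$ is the sum, over
all $x \in Z$, of the least $k$ such that $\mathfrak{m}_x^k \, \cO_{Z,x} = 0$.
The \define{type} $\type(Z)$ is the sum of the dimensions of the socles of the
rings $\cO_{Z,x}$.  For $\ell \in \NN$, the bundle $\cE$
\begin{itemize}
\item is \emph{$\ell$-jet ample} if it separates every $Z$ with
  $\ord(Z) \leq \ell+1$,
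\item \emph{separates $\ell$-jets} if it separates every $Z$ with
  $\ord(Z) \leq \ell+1$ and $p(Z) = 1$, and
\item is \emph{$\ell$-very ample} if it separates every $Z$ of length at most
  $\ell+1$.
\end{itemize}
The first property implies the other two.  The bundle $\cE$ is very ample,
meaning that $\cO_{\PP(\cE)}(1)$ is very ample, exactly when it is $1$-very
ample.  Let $\mu(\cE)$ be the smallest degree of a line bundle summand in the
restriction of $\cE$ to an invariant curve.  Each of the three properties
implies that $\mu(\cE) \geq \ell$, and Di~Rocco~\cite{DiRocco} proves the
converses when $r = 1$.

In higher rank, Theorem~1.3 in \cite{DJS} makes the following two assertions.
\begin{itemize}
\item[(A)] A toric vector bundle separates $\ell$-jets if and only if it is
  $\ell$-jet ample.
\item[(B)] A toric vector bundle separates $1$-jets if and only if it is very
  ample.
\end{itemize}
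Both are false.  Examples~\ref{exa:plane} and~\ref{exa:rankTwo}, which can be
checked by hand, give bundles of rank $4$ on $\PP^2$ and of rank $2$ on another
toric surface that separate $1$-jets without being very ample.

To find the correct statements, we call a torus-invariant finite subscheme $Z$
an \define{obstruction} for $\cE$ if $\cE$ does not separate $Z$, but does
separate all of its proper invariant subschemes.  Whenever one of the three
properties fails, it fails on an obstruction, and Proposition~\ref{pro:matrix}
locates the obstructions from the parliament of polytopes introduced in
\cite{DJS}.  Our main result bounds their complexity.

\begin{theorem}
  \label{thm:bound}
  Let $\cE$ be a toric vector bundle of rank $r$.  Every obstruction $Z$ for
  $\cE$ with $\ord(Z) \leq \mu(\cE) + 1$ satisfies
  \[
    r \geq \type(Z) + 2 - \min \bigl( p(Z), 3 \bigr) \, .
  \]
  When $X = \PP^d$, it also satisfies $r \geq \type(Z) + d$.
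\end{theorem}

\noindent
Since $\type(Z) \geq p(Z)$, a line bundle has no such obstruction, which is the
theorem of Di~Rocco.  Likewise, there is no such obstruction on $\PP^d$ when
$r \leq d$.  This recovers Proposition~5.4 in \cite{DJS} without classifying
the bundles of low rank.  Our second result shows that these inequalities are
the only restrictions.

\begin{theorem}
  \label{thm:sharp}
  Assume that $d \geq 2$.  Let $Z$ be a disjoint union of $p \geq 1$ nonempty
  finite subschemes of $\mathbb{A}^d$ defined by monomial ideals, and let
  $\ell \geq \ord(Z) - 1$.  For every $r \geq \type(Z) + 2 - \min(p,3)$, there
  is a smooth projective toric variety $X$ of dimension $d$ containing $Z$ as an
  invariant subscheme, and a toric vector bundle $\cE$ of rank $r$ on $X$, such
  that $\mu(\cE) \geq \ell$ and $Z$ is the only obstruction for $\cE$ of order
  at most $\ell+1$.  If $Z$ is an invariant subscheme of $\PP^d$ and
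  $r \geq \type(Z) + d$, then such a bundle exists on $\PP^d$.
\end{theorem}

Together, the two theorems give the optimal substitute for assertion~(A).

\begin{corollary}
  \label{cor:points}
  A toric vector bundle of rank $r$ is $\ell$-jet ample if and only if it
  separates every invariant subscheme of order at most $\ell+1$ having at most
  $r+1$ points.  Conversely, for all $d, r \geq 2$, all $2 \leq p \leq r+1$, and
  all $\ell$, some toric vector bundle of rank $r$ in dimension $d$ separates
  every subscheme of order at most $\ell+1$ with fewer than $p$ points, but
  fails to separate a set of $p$ reduced points.
\end{corollary}

\noindent
In particular, no amount of jet separation at single points makes a bundle of
rank two very ample.  They also give the optimal substitute for
assertion~(B), for jets of every order.  For $t \geq 1$, let $\nu_t(\ell)$ be
the maximum, over all choices of $t$ monomials of degree $\ell$ in $d$
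variables, of the number of monomials dividing at least one of them.  Set
$\nu_0(\ell) := \ell+1$.

\begin{corollary}
  \label{cor:very}
  Every $\bigl( \nu_{r-1}(\ell) - 1 \bigr)$-very ample toric vector bundle of
  rank $r$ is $\ell$-jet ample.  For all $d, r \geq 2$ and $\ell \geq 1$, some
  $\bigl( \nu_{r-1}(\ell) - 2 \bigr)$-very ample toric vector bundle of rank $r$
  in dimension $d$ does not separate $\ell$-jets.  In particular, when
  $d \geq 2$, very ampleness implies $1$-jet ampleness precisely in ranks
  $r \leq 2$.
\end{corollary}

Lastly, we describe what remains of the original assertions on a fixed variety.

\begin{corollary}
  \label{cor:range}
  Assume that $d \geq 2$.  On $\PP^d$, assertions \textup{(A)} and \textup{(B)}
  hold in rank $r \leq d+1$.  In each rank $r \geq d+2$, assertion \textup{(A)}
  and both implications in \textup{(B)} fail on $\PP^d$.  They also fail, in some
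  rank, on every smooth projective toric variety of dimension $d$.
\end{corollary}

Outside the toric setting, these notions have long been known to differ; see
Example~4.3 in \cite{BDS} and Example~4.6 in \cite{Langer}.  For line bundles
on arbitrary smooth complex surfaces, \cite{Langer} also shows that
$\lfloor \ell(\ell+4)/4 \rfloor$-very ampleness implies $\ell$-jet ampleness.
The same number appears in Corollary~\ref{cor:very} when $d = r = 2$.  Among
the works following \cite{DJS}, N{\o}dland~\cite{Nodland} shows that no lower
bound on $\mu(\cE)$ in terms of $d$ and $r$ guarantees global generation,
Gonz\'alez and Zhu~\cite{GZ} treat jets of line bundles on singular toric
varieties, and George and Manon~\cite{GM} find classes of projectivized toric
vector bundles on which ample divisors are very ample.  We know of no earlier
counterexample to (A) or (B).  The criterion for global generation in
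Theorem~1.2 of \cite{DJS} is not affected by our examples, and
Remark~\ref{rem:edges} explains which half of the criterion for jets survives.

\begin{future}
  The variety in the first part of Theorem~\ref{thm:sharp} depends on $Z$ and
  $\ell$.  Proposition~\ref{pro:universal} realizes every invariant $Z$ on every
  projective $X$ with $d \geq 2$, but we determine the least possible rank only
  when $X = \PP^d$.  Can this rank be read from the fan?
\end{future}

\begin{conventions}
  We work over an algebraically closed field $\kk$ of any characteristic.  The
  variety $X$ has dimension $d \geq 1$ and dense torus $T$, and invariant means
  $T$-invariant.  The projective bundle $\PP(\cE)$ parametrizes one-dimensional
  quotients.  Our sign conventions are those of \cite{HMP} and \cite{DJS}.
\end{conventions}

\section{Background on Toric Vector Bundles and Finite Subschemes}
\label{sec:background}

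\noindent
This section fixes notation and reduces our questions to invariant subschemes.

Let $M$ be the character lattice of $T$, let $N$ be its dual, and let $\Sigma$
be the fan of $X$ in $N_\RR$.  The minimal generators of the rays are denoted by
$\vv_i$.  A maximal cone $\sigma \in \Sigma(d)$ determines an affine chart
$U_\sigma$ and a fixed point $x_\sigma$.  We write
$\ww_{\sigma,1}, \dotsc, \ww_{\sigma,d}$ for the basis of $M$ generating
$\sigma^\vee$, and $\vv_\sigma$ for the sum of the minimal generators of
$\sigma$.  For $\mm \in \sigma^\vee \cap M$, the monomial $\chi^\mm$ has degree
$|\mm| := \pair{\mm}{\vv_\sigma}$ in the coordinates
$y_i := \chi^{\ww_{\sigma,i}}$ on $U_\sigma$.

We use Klyachko's description of toric vector bundles; see \cite{Kly} or
Section~2 in \cite{Payne}.  The fibre $E$ of $\cE$ over the identity of $T$
carries a decreasing filtration $E^i(j)$ for each ray.  For $\tau \in \Sigma$
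and $\uu \in M$, the sections of weight $\uu$ over $U_\tau$ are the
$\ee \otimes \chi^{-\uu}$ with $\ee$ in
$E^\tau_\uu := \bigcap_{\vv_i \in \tau} E^i(\pair{\uu}{\vv_i})$.  Each
$\sigma \in \Sigma(d)$ has a \emph{compatible basis}
$\ee_{\sigma,1}, \dotsc, \ee_{\sigma,r}$ of $E$, with \emph{associated
  characters} $\uu_{\sigma,1}, \dotsc, \uu_{\sigma,r} \in M$.  This means that
the sections $\ee_{\sigma,k} \otimes \chi^{-\uu_{\sigma,k}}$ form a frame for
$\cE$ over $U_\sigma$.  Hence, for every face $\tau$ of $\sigma$, we have
\begin{equation}
  \label{eq:local}
  E^\tau_\uu = \Span ( \ee_{\sigma,k} : \uu_{\sigma,k} - \uu \in \tau^\vee ) \, .
\end{equation}
We fix a compatible basis for each $\sigma$, and denote the dual basis by
$\ee_{\sigma,1}^*, \dotsc, \ee_{\sigma,r}^*$.

The global sections of weight $\uu$ correspond to
$V_\uu := \bigcap_i E^i(\pair{\uu}{\vv_i})$.  A nonzero vector $\ee$ lies in
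$V_\uu$ if and only if $\uu$ lies in the polytope $P_\ee$ cut out by the
inequalities $\pair{\uu}{\vv_i} \leq \max \{ j : \ee \in E^i(j) \}$.  The
\emph{parliament of polytopes} consists of the $P_\ee$, where $\ee$ runs over a
finite ground set containing a spanning set for each subspace
$\bigcap_i E^i(j_i)$.  Thus $V_\uu$ is spanned by the elements $\ee$ of the
ground set such that $\uu \in P_\ee$; see Proposition~1.1 in \cite{DJS}.

An invariant finite subscheme $Z$ is supported on fixed points and is defined
by monomials.  Its \define{staircase} at $\sigma \in \Sigma(d)$ is the finite
set $Z_\sigma$ of those $\mm \in \sigma^\vee \cap M$ for which $\chi^\mm$ is
nonzero on $Z \cap U_\sigma$.  A \define{corner} of $Z$ is a pair
$(\sigma,\mm)$ such that $\mm \in Z_\sigma$ is maximal under divisibility of
monomials.  The type of $Z$ is its number of corners.  Its order is the sum of
$1 + \max \{ |\mm| : \mm \in Z_\sigma \}$ over the nonempty staircases.

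The next lemma is a version of the reduction to fixed points in Section~4 of
\cite{DiRocco}.

\begin{lemma}
  \label{lem:limit}
  If $\cE$ does not separate a finite subscheme $Y$, then $\cE$ has an
  obstruction whose length, order, and number of points are at most those of
  $Y$.
\end{lemma}

\begin{proof}
  Let $\lambda$ be a one-parameter subgroup of $T$.  Since $X$ is complete, the
  scheme-theoretic closure $\mathcal{Y} \subset X \times \mathbb{A}^1$ of the
  family $\{ \lambda(s) Y \}_{s \neq 0}$ is finite and flat over $\mathbb{A}^1$.
  Restriction of global sections defines a map of vector bundles on
  $\mathbb{A}^1$.  It is not surjective at any $s \neq 0$, so $\cE$ does not
  separate the special fibre $Y_0$.

  Suppose that $\prod_i \mathfrak{m}_{x_i}^{k_i}$ vanishes on $Y$.  Let $\cI_i$
  be the ideal of the closure of the graph of $s \mapsto \lambda(s) x_i$, and let
  $x_i'$ be the limit point at $s = 0$.  The ideal $\prod_i \cI_i^{k_i}$
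  vanishes on $\mathcal{Y}$, so $\prod_i \mathfrak{m}_{x_i'}^{k_i}$ vanishes on
  $Y_0$.  Hence, passing from $Y$ to $Y_0$ increases none of the three
  invariants.  Moreover, $Y_0$ is preserved by $\lambda$ and by every subgroup
  of $T$ preserving $Y$.  Repeating this for a basis of $N$ gives an invariant
  subscheme that is not separated, and it contains an obstruction.
\end{proof}

We also need two standard observations.

\begin{lemma}
  \label{lem:standard}
  \textup{(i)} If every invariant curve contains a subscheme of length $\ell+1$
  that $\cE$ separates, then $\mu(\cE) \geq \ell$.  \textup{(ii)} The bundle
  $\cE$ is very ample if and only if it is $1$-very ample.
\end{lemma}

\begin{proof}
  For (i), each summand $\cO_{\PP^1}(a)$ of the restriction to the curve
  separates this subscheme, so $a \geq \ell$.

  For (ii), a subscheme of length two in $\PP(\cE)$ lies over a subscheme of
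  length at most two in $X$, and $\cO_{\PP(\cE)}(1)$ is relatively very ample.
  Hence, $1$-very ample implies very ample.  Conversely, suppose that $Z$ has
  length at most two and that a nonzero functional on $H^0(Z,\cE|_Z)$ kills all
  global sections.  As $\cO_Z$ is isomorphic to its $\kk$-dual, the functional
  factors through an $\cO_Z$-linear map $\cE|_Z \to \cO_Z$.  The image is a
  principal ideal, so it is isomorphic to $\cO_{Z'}$ for some $Z' \subseteq Z$.
  The quotient $\cE \to \cO_{Z'}$ embeds $Z'$ into $\PP(\cE)$ as a subscheme that
  $\cO_{\PP(\cE)}(1)$ does not separate.
\end{proof}

\section{Separation and Lattice Points}
\label{sec:parliament}

\noindent
In this section, we translate separation into linear algebra on the parliament
of polytopes, and we give explicit counterexamples to (A) and (B).

Let $Z$ be an invariant finite subscheme and let $\uu \in M$.  Consider the
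matrix $R_\uu(Z)$ with entries $\ee_{\sigma,k}^*(\ee)$.  Its rows are indexed by
the pairs $(\sigma,k)$ such that $\uu_{\sigma,k} - \uu \in Z_\sigma$, and its
columns are indexed by the polytopes $P_\ee$ in the parliament that contain
$\uu$.  Only finitely many of these matrices have any rows.

\begin{proposition}
  \label{pro:matrix}
  The bundle $\cE$ separates $Z$ if and only if, for all $\uu \in M$, the rows
  of $R_\uu(Z)$ are linearly independent.  Equivalently, for all $\uu \in M$, the
  functionals $\ee_{\sigma,k}^*$ with $\uu_{\sigma,k} - \uu \in Z_\sigma$
  restrict to a linearly independent family on $V_\uu$.
\end{proposition}

\begin{proof}
  The space $H^0(Z,\cE|_Z)$ has a basis consisting of the sections
  $\chi^\mm (\ee_{\sigma,k} \otimes \chi^{-\uu_{\sigma,k}})$ with
  $\mm \in Z_\sigma$.  Those of weight $\uu$ correspond to the rows of
  $R_\uu(Z)$.  For $\ee \in V_\uu$, we have
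  \[
    \ee \otimes \chi^{-\uu} = \sum_{k=1}^r \ee_{\sigma,k}^*(\ee) \,
    \chi^{\uu_{\sigma,k} - \uu} \, (\ee_{\sigma,k} \otimes \chi^{-\uu_{\sigma,k}})
  \]
  on $U_\sigma$.  Thus, in weight $\uu$, the components of the restriction map
  are the stated functionals.
\end{proof}

Combined with Lemma~\ref{lem:limit}, this gives a finite test for each of our
three notions of positivity.  For instance, $\cE$ is very ample if and only if
the test succeeds whenever $Z$ is a pair of reduced fixed points or has a single
nonempty staircase $\{ \zero, \ww_{\sigma,i} \}$.

Our first counterexample needs none of this notation.

\begin{example}
  \label{exa:plane}
  Let $x,y,z$ be the coordinates on $\PP^2$ and fix $\ell \geq 1$.  Define $\cE$
  by the sequence
  \[
    0 \longrightarrow \cO(-1) \oplus \cO(-2) \longrightarrow
    \cO \oplus \cO(\ell)^{\oplus 5} \longrightarrow \cE \longrightarrow 0 \, ,
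  \]
  in which the first map has columns $(z, x^{\ell+1}, y^{\ell+1}, 0,0,0)$ and
  $(xy, 0, 0, x^{\ell+2}, y^{\ell+2}, z^{\ell+2})$.  The columns are independent
  at every point.  Each of the last five rows contains a single monomial, so the
  summands can be linearized to make the map equivariant.  Thus $\cE$ is a toric
  vector bundle of rank $4$.

  The cokernel of $\cO(\ell)^{\oplus 5} \to \cE$ is $\cO_Z$, where $Z$ is the
  pair of points defined by $z = xy = 0$.  Line bundles on $\PP^2$ have no first
  cohomology, so the image of $H^0(\PP^2,\cE)$ in $H^0(Z,\cO_Z) = \kk^2$ consists
  of the constants.  Hence, $\cE$ does not separate $Z$, and it is neither very
  ample nor $1$-jet ample.  On the other hand, $\cO(\ell)$ separates $\ell$-jets
  and the constants surject onto each stalk of $\cO_Z$.  Therefore, $\cE$
  separates $\ell$-jets. \hfill $\Diamond$
\end{example}

The same phenomenon occurs in rank two.

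\begin{example}
  \label{exa:rankTwo}
  Let $\ee_1, \ee_2$ be a basis of $E = \kk^2$ and set $\ee_3 := \ee_1 + \ee_2$.
  The table lists the rays of a smooth complete fan with maximal cones
  $\sigma_i := \pos(\vv_i, \vv_{i+1})$, where $\vv_8 := \vv_1$.  Let $E^i(j)$ be
  $E$ for $j \leq a_i$, the line spanned by the indicated vector for
  $a_i < j \leq b_i$, and zero for $j > b_i$.  Any two filtrations admit a
  compatible basis, so these data define a toric vector bundle $\cE$.  The last
  two rows give the associated characters for $\sigma_i$, each with the index of
  a corresponding compatible basis vector as a subscript.
  \[
    \small
    \begin{array}{c|ccccccc}
      i & 1 & 2 & 3 & 4 & 5 & 6 & 7 \\ \hline
      \vv_i & (1,0) & (1,1) & (0,1) & (-1,1) & (-2,1) & (-1,0) & (0,-1) \\
      a_i & 0 & 0 & 3 & 0 & 0 & 1 & -1 \\
      b_i & 5 & 7 & 5 & 11 & 18 & 8 & 3 \\
      \text{line} & \ee_2 & \ee_2 & \ee_3 & \ee_3 & \ee_3 & \ee_3 & \ee_1 \\ \hline
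      & (0,0)_1 & (4,3)_2 & (3,3)_2 & (0,0)_1 & (-1,-2)_1 & (-1,-3)_1 & (0,-3)_1 \\
      & (5,2)_2 & (-5,5)_3 & (-6,5)_3 & (-7,4)_3 & (-8,2)_3 & (-8,1)_3 & (5,1)_2
    \end{array}
  \]
  The parliament consists of the three disjoint polygons
  \begin{align*}
    P_{\ee_1} &= \conv \bigl( (0,0), (-1,-2), (-1,-3), (0,-3) \bigr) \, , \\
    P_{\ee_2} &= \conv \bigl( (1,1), (5,1), (5,2), (4,3), (3,3) \bigr) \, , \\
    P_{\ee_3} &= \conv \bigl( (-1,1), (-5,5), (-6,5), (-7,4), (-8,2), (-8,1) \bigr) \, .
  \end{align*}
  Each character $\uu_{\sigma,k}$ lies in the polygon named by its subscript.  So
  does each point $\uu_{\sigma,k} - \ww_{\sigma,i}$, with two exceptions: the
  neighbour $(-1,1)$ of the origin for $\sigma_1$, and the neighbour $(1,1)$ of
  the origin for $\sigma_4$.  These lie in $P_{\ee_3}$ and $P_{\ee_2}$
  respectively.  Writing $s_1, s_2$ for the frame given by the relevant column of
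  the table, the corresponding global sections are
  \[
    y_1 s_1 + y_1^6 y_2^7 s_2 \quad \text{on $U_{\sigma_1}$} \qquad \text{and}
    \qquad - y_2 s_1 + y_1^{11} y_2^{19} s_2 \quad \text{on $U_{\sigma_4}$.}
  \]
  They supply the two missing $1$-jets.  Hence, $\cE$ separates $1$-jets at the
  fixed points, and so everywhere by Lemma~\ref{lem:limit}.  However, for
  $Z = \{ x_{\sigma_1}, x_{\sigma_4} \}$, the matrix $R_\zero(Z)$ has two rows and
  only one column.  Therefore, $\cE$ is not very ample. \hfill $\Diamond$
\end{example}

\begin{remark}
  \label{rem:edges}
  Assertions (A) and (B) are deduced in \cite{DJS} from Theorem~6.2 there.  In
  our notation, its proof claims that $\cE$ separates $\ell$-jets exactly when the
  compatible bases can be chosen so that $P_{\ee_{\sigma,k}}$ contains
  $\uu_{\sigma,k}$ and all the points $\uu_{\sigma,k} - \ell \ww_{\sigma,i}$.  The
  argument for necessity overlooks sections, like the two displayed above, whose
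  higher-order terms involve other basis vectors.

  This edge condition is not even necessary for jet ampleness.  In
  Example~\ref{exa:rankTwo}, change $(a_5,a_6,b_7)$ to $(1,2,4)$.  The characters
  with subscript $1$ become $(0,0)$, $(-1,-1)$, $(-2,-3)$, $(-2,-4)$, $(0,-4)$,
  the polygon $P_{\ee_1}$ becomes their convex hull, and the other polygons do not
  change.  The same check shows that the new bundle separates $1$-jets.  Its
  fourteen characters are distinct, so it is $1$-jet ample by
  Proposition~\ref{pro:matrix}.  Yet the only polygon containing the origin omits
  $(-1,1)$.  Thus Corollary~6.7 in \cite{DJS} also fails.

  The edge condition is nevertheless sufficient for $\ell$-jet ampleness.  Let
  $Z$ be invariant with $\ord(Z) \leq \ell+1$, let $\mm \in Z_\sigma$, and set
  $s := \ee_{\sigma,k} \otimes \chi^{\mm - \uu_{\sigma,k}}$.  By convexity, $s$
  and all the $y_i^{\ell - |\mm|} s$ are global sections.  For
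  $\sigma' \neq \sigma$, some $y_i$ has a pole along an invariant divisor through
  $x_{\sigma'}$, so $s$ vanishes at $x_{\sigma'}$ to order at least
  $\ell - |\mm|$.  Hence, $s$ vanishes on $Z$ away from $x_\sigma$, and these
  sections span $H^0(Z,\cE|_Z)$.  The bundle in Example~6.4 of \cite{DJS} also
  remains not very ample, because $(-1,-1)$ lies in no polytope of its
  parliament.
\end{remark}

\section{Bounding the Type of an Obstruction}
\label{sec:bound}

\noindent
This section proves Theorem~\ref{thm:bound}.  The estimate $\type(Z) \leq r+1$
requires only linear algebra.  The refinements come from the convexity of
certain piecewise linear functions.  Related descriptions of nefness appear in
\cite{Nodland} and \cite{KM}.

For a nonzero $f \in E^*$, a cone $\sigma \in \Sigma(d)$, and $\vv \in \sigma$,
set
\[
  \psi_f(\vv) := \max \{ \pair{\uu_{\sigma,k}}{\vv} : f(\ee_{\sigma,k}) \neq 0 \} \, .
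\]
For any face $\tau$ of $\sigma$ containing $\vv$, equation~\eqref{eq:local} gives
\begin{equation}
  \label{eq:intrinsic}
  \psi_f(\vv) = \max \{ \pair{\uu}{\vv} :
  \text{$\uu \in M$ and $f$ is nonzero on $E^\tau_\uu$} \} \, .
\end{equation}
Hence, $\psi_f$ is a continuous function on $N_\RR$ that does not depend on the
compatible bases.  Moreover, $f$ vanishes on $E^i(j)$ if and only if
$j > \psi_f(\vv_i)$.  The polyhedron
\[
  Q_\sigma(f) := \conv \{ \uu_{\sigma,k} : f(\ee_{\sigma,k}) \neq 0 \} - \sigma^\vee
\]
has support function $\psi_f|_\sigma$, so it is also independent of the bases.
We first examine what happens across a wall.

\begin{lemma}
  \label{lem:wall}
  Let $\sigma, \sigma' \in \Sigma(d)$ share a facet $\tau$, let $\ww$ be the
  minimal generator of $\sigma^\vee$ orthogonal to $\tau$, and let $\vv$ lie in
  the relative interior of $\tau$.  For each nonzero $f \in E^*$, there exist a
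  vertex $\uu$ of $Q_\sigma(f)$ with $\pair{\uu}{\vv} = \psi_f(\vv)$, an integer
  $a \geq \mu(\cE)$, and a vector $\bb \in E^{\sigma'}_{\uu - a \ww}$ such that
  $f(\bb) \neq 0$.
\end{lemma}

\begin{proof}
  Let $C$ be the invariant curve corresponding to $\tau$.  By Corollary~5.5 in
  \cite{HMP}, the restriction $\cE|_C$ is equivariantly a sum of line bundles, of
  degrees $a_1, \dotsc, a_r \geq \mu(\cE)$.  Lift homogeneous generators of the
  summands over $C \cap U_\sigma$ and $C \cap U_{\sigma'}$ to homogeneous
  sections over $U_\sigma$ and $U_{\sigma'}$.  After scaling, we obtain
  \[
    s_k = \ee_k \otimes \chi^{-\uu_k} \qquad \text{and} \qquad
    s_k' = \ee_k' \otimes \chi^{-\uu_k + a_k \ww}
  \]
  such that $s_k' - \chi^{a_k \ww} s_k$ vanishes on $C \cap U_\tau$.  By the
  graded Nakayama lemma, $\ee_1, \dotsc, \ee_r$ is a compatible basis for
  $\sigma$.  We may therefore choose $k$ such that $f(\ee_k) \neq 0$ and $\uu_k$
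  is a vertex of $Q_\sigma(f)$ with $\pair{\uu_k}{\vv} = \psi_f(\vv)$.

  Write $\ee_k' - \ee_k = \sum_l \lambda_l \ee_l$, so that
  $s_k' - \chi^{a_k \ww} s_k = \sum_l \lambda_l \chi^{\uu_l - \uu_k + a_k \ww} s_l$.
  If $\lambda_l \neq 0$, then the monomial in the $l$-th term is regular on
  $U_\tau$ and vanishes on $C \cap U_\tau$.  It follows that
  $\pair{\uu_l}{\vv} > \pair{\uu_k}{\vv} = \psi_f(\vv)$, which forces
  $f(\ee_l) = 0$.  Thus $f(\ee_k') = f(\ee_k) \neq 0$, and we take
  $(\uu, a, \bb) = (\uu_k, a_k, \ee_k')$.
\end{proof}

For $\sigma \in \Sigma(d)$, set
$\theta_\sigma(\vv) := \max \bigl( 0, \min_i \pair{\ww_{\sigma,i}}{\vv} \bigr)$.
This function is concave on $\sigma$, vanishes outside the interior of $\sigma$,
and equals $1$ at $\vv_\sigma$.  It corresponds to the exceptional divisor in
the blow-up of $x_\sigma$, so the next lemma is a two-point counterpart to the
computation of Seshadri constants in Proposition~3.2 of \cite{HMP}.

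\begin{lemma}
  \label{lem:convex}
  Let $c_\sigma$, for $\sigma \in \Sigma(d)$, be nonnegative real numbers with
  $\sum_\sigma c_\sigma \leq \mu(\cE)$.  For each nonzero $f \in E^*$, the
  function $g := \psi_f - \sum_\sigma c_\sigma \theta_\sigma$ is convex on
  $N_\RR$.
\end{lemma}

\begin{proof}
  The function $g$ is continuous, and it is convex on each maximal cone.
  Consider $\sigma, \sigma', \ww, \vv$ as in Lemma~\ref{lem:wall}, and the
  resulting $\uu$ and $a$.  We regard elements of $M$ as linear functions.  On
  $\sigma$, we have $\psi_f \geq \uu$ and $\theta_\sigma \leq \ww$, so
  $g \geq \uu - c_\sigma \ww$.  On $\sigma'$, equation~\eqref{eq:intrinsic} gives
  $\psi_f \geq \uu - a \ww$, and we have $0 \leq \theta_{\sigma'} \leq - \ww$.
  Since $a - c_{\sigma'} \geq c_\sigma$, it follows that
  $g \geq \uu - (a - c_{\sigma'}) \ww \geq \uu - c_\sigma \ww$ on $\sigma'$.

  Thus, on $\sigma \cup \sigma'$, the function $g$ is bounded below by a linear
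  function that agrees with it at $\vv$.  Consequently, $g$ is convex along every
  segment that avoids the cones of codimension at least two and crosses the walls
  transversally.  Such segments are dense, so $g$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
  Set $\mu := \mu(\cE)$.  By Proposition~\ref{pro:matrix}, there is a weight
  $\uu$ and a minimal linearly dependent set $S$ of rows in $R_\uu(Z)$.  For
  $(\sigma,k) \in S$, set $\mm_{\sigma,k} := \uu_{\sigma,k} - \uu \in Z_\sigma$.
  The smallest invariant subscheme whose staircases contain these elements is not
  separated, so it equals $Z$.  Hence, every corner of $Z$ comes from $S$, and
  \begin{equation}
    \label{eq:circuit}
    \type(Z) \leq |S| \leq \dim V_\uu + 1 \leq r+1 \, .
  \end{equation}
  This proves the first inequality when $p(Z) \geq 3$.

  Grouping the terms in the linear dependence by cones, we obtain a functional
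  $f = \sum_\sigma f_\sigma$ that vanishes on $V_\uu$.  Here $\sigma$ runs over
  the cones with $x_\sigma \in Z$, and $f_\sigma$ is a combination, with nonzero
  coefficients, of the $\ee_{\sigma,k}^*$ for which $(\sigma,k) \in S$.  Let
  $\delta_\sigma$ be the largest of the corresponding degrees
  $|\mm_{\sigma,k}|$.  By hypothesis,
  \begin{equation}
    \label{eq:order}
    \textstyle\sum_\sigma (\delta_\sigma + 1) = \ord(Z) \leq \mu + 1 \, .
  \end{equation}
  On $\sigma$, the function $\psi_{f_\sigma} - \uu$ is the maximum of the linear
  functions $\mm_{\sigma,k}$.  Therefore, it is at least
  $\delta_\sigma \theta_\sigma$ on $\sigma$, it equals $\delta_\sigma$ at
  $\vv_\sigma$, and it is at most $\delta_\sigma$ at each $\vv_i \in \sigma$.  For
  any other maximal cone $\sigma'$, Lemma~\ref{lem:convex} shows that
  $\psi_{f_\sigma} - \uu - \delta_\sigma \theta_\sigma - (\mu - \delta_\sigma)
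  \theta_{\sigma'}$ is convex.  It has a local minimum with value zero at
  $\vv_\sigma$, so it is nonnegative everywhere.  In particular,
  \begin{equation}
    \label{eq:global}
    \psi_{f_\sigma} - \uu \geq (\mu - \delta_\sigma) \, \theta_{\sigma'} \geq 0
    \qquad \text{on $N_\RR$.}
  \end{equation}

  Suppose that $Z$ has two points $x_\sigma$ and $x_{\sigma'}$.  If $|S| = r+1$,
  then $V_\uu = E$, so $f_\sigma = - f_{\sigma'}$.  Evaluating \eqref{eq:global}
  at $\vv_{\sigma'}$ gives $\delta_{\sigma'} \geq \mu - \delta_\sigma$, which
  contradicts \eqref{eq:order}.  Hence, $\type(Z) \leq r$.

  Suppose that $Z$ has one point $x_\sigma$, so that $|S| \leq r$.  If $|S| = r$,
  then \eqref{eq:circuit} shows that $V_\uu$ is the hyperplane $\ker f_\sigma$.
  As $V_\uu = \bigcap_i E^i(\pair{\uu}{\vv_i})$, one of the subspaces in this
  intersection equals $\ker f_\sigma$.  For that index, we have
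  $\psi_{f_\sigma}(\vv_i) < \pair{\uu}{\vv_i}$, which contradicts
  \eqref{eq:global}.  Hence, $\type(Z) \leq r-1$.

  Finally, let $X = \PP^d$.  The ray generators satisfy
  $\vv_0 + \dotsb + \vv_d = \zero$, and we write $\sigma_j$ for the maximal cone
  omitting $\vv_j$.  We claim that, for each $0 \leq j \leq d$, there is a vector
  $\bb_j \in E^{\sigma_j}_\uu$ with $f(\bb_j) \neq 0$.  If $x_{\sigma_j}$ is the
  only point of $Z$, then any $\ee_{\sigma_j,k}$ with $(\sigma_j,k) \in S$ will
  do.  Otherwise, choose $i \neq j$ with $x_{\sigma_i} \in Z$, and apply
  Lemma~\ref{lem:wall} to $f_{\sigma_i}$ and the pair $\sigma_i, \sigma_j$.  We
  obtain $\mm = \mm_{\sigma_i,k}$, an integer $a \geq \mu$, and
  $\bb_j \in E^{\sigma_j}_{\uu + \mm - a \ww}$ with $f_{\sigma_i}(\bb_j) \neq 0$.
  Since $\pair{\ww}{\vv_i} = -1$, we have
  \[
    \pair{\mm - a\ww}{\vv_i} = a - |\mm| \geq \mu - \delta_{\sigma_i} \geq 0
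    \quad \text{and} \quad \pair{\mm - a\ww}{\vv_l} = \pair{\mm}{\vv_l} \geq 0
    \quad \text{for $l \neq i,j$.}
  \]
  Hence, $\bb_j$ lies in both $E^{\sigma_j}_\uu$ and
  $E^i(\pair{\uu}{\vv_i} + \mu - \delta_{\sigma_i})$.  Every other cone $\sigma$
  with $x_\sigma \in Z$ contains $\vv_i$, so \eqref{eq:order} gives
  $\psi_{f_\sigma}(\vv_i) - \pair{\uu}{\vv_i} \leq \delta_\sigma < \mu -
  \delta_{\sigma_i}$.  It follows that $f_\sigma(\bb_j) = 0$, which proves the
  claim.

  Because $f$ vanishes on $V_\uu$, the vector $\bb_j$ lies in
  $E^l(\pair{\uu}{\vv_l})$ if and only if $l \neq j$.  Thus
  $\bb_0, \dotsc, \bb_d$ are linearly independent modulo $V_\uu$.  Using
  \eqref{eq:circuit}, we conclude that
  $r \geq \dim V_\uu + d + 1 \geq \type(Z) + d$.
\end{proof}

In particular, a line bundle $\cL$ with $\mu(\cL) \geq \ell$ is $\ell$-jet ample
in every characteristic.  We use this case freely in the next section.

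\section{Realizing Obstructions}
\label{sec:sharp}

\noindent
In this section, we prove Theorem~\ref{thm:sharp}.  Our bundles are kernels of
monomial maps.  On projective space, these are the syzygy bundles studied in
\cite{Brenner}; compare also with the inclusion--exclusion sequences of
polytopes in \cite{AHW}.

For an invariant divisor $A$, write $A(\vv)$ for its coefficient at the ray with
minimal generator $\vv$.  Let $P_A$ be the polytope defined by the inequalities
$\pair{\uu}{\vv} \leq A(\vv)$.  A lattice point $\uu \in P_A$ gives a section
$\chi^{-\uu}$ of $\cO_X(A)$ that vanishes to order $A(\vv) - \pair{\uu}{\vv}$
along the divisor corresponding to $\vv$.  An invariant finite subscheme $Y$
\define{sees $\uu$ in $A$ at $\sigma$} if $\uu \in P_A$ and this section is
nonzero on $Y \cap U_\sigma$.  This depends only on the vanishing orders for the
rays of $\sigma$.  When $\ord(Y) \leq \ell+1$, it forces all of these orders to
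be at most $\ell$.  We say that $Y$ sees $\uu$ in $A$ if it does so at some
maximal cone.

\begin{lemma}
  \label{lem:kernel}
  Let $B$ and $A_j$, for $j$ in a finite set $J$, be invariant divisors with
  $A_j \leq B$ and $\mu\bigl( \cO_X(A_j) \bigr) \geq \ell$.  Assume that, for each
  maximal cone, some $A_j$ agrees with $B$ on all of its rays.  The kernel $\cE$
  of the natural map $\bigoplus_j \cO_X(A_j) \to \cO_X(B)$ is then a toric vector
  bundle of rank $|J| - 1$.  It fails to separate an invariant subscheme $Y$ with
  $\ord(Y) \leq \ell+1$ if and only if some $\uu \in M$ is \emph{bad} for $Y$,
  meaning that
  \begin{enumerate}
  \item[\upshape (i)] $\uu$ lies in at least one $P_{A_j}$,
  \item[\upshape (ii)] $Y$ sees $\uu$ in $A_j$ whenever $\uu \in P_{A_j}$, and
  \item[\upshape (iii)] $Y$ does not see $\uu$ in $B$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The map is surjective on each $U_\sigma$, so $\cE$ is locally free and its
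  defining sequence remains exact on $Y$.  Consider the maps
  \[
    \phi' \colon \bigoplus_j H^0 \bigl( X, \cI_Y(A_j) \bigr) \to H^0 \bigl( X, \cI_Y(B) \bigr)
    \, , \quad
    \phi \colon \bigoplus_j H^0 \bigl( X, \cO_X(A_j) \bigr) \to H^0 \bigl( X, \cO_X(B) \bigr) \, .
  \]
  Since each $\cO_X(A_j)$ separates $Y$, the snake lemma identifies the cokernel
  of $H^0(X,\cE) \to H^0(Y,\cE|_Y)$ with the kernel of
  $\coker \phi' \to \coker \phi$.  The lattice points of $P_B$ satisfying (ii)
  and (iii) index a basis of $\coker \phi'$.  Those also satisfying (i) index a
  basis of the kernel.
\end{proof}

\begin{remark}
  \label{rem:enough}
  To prove Theorem~\ref{thm:sharp}, it suffices to construct a bundle as in
  Lemma~\ref{lem:kernel}, of the smallest stated rank, with the following
  property.  For every invariant $Y$ of order at most $\ell+1$, no nonzero point
  is bad, and the origin is bad exactly when $Z \subseteq Y$.  Indeed, $Z$ is
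  then the only obstruction of order at most $\ell+1$.  Every invariant curve has
  a fixed point $x$ such that $Z$ is not supported on $x$ alone.  The bundle
  separates $\ell$-jets at $x$, so Lemma~\ref{lem:standard} gives
  $\mu(\cE) \geq \ell$.  Adding copies of some $\cO_X(A_j)$ produces all larger
  ranks.
\end{remark}

On projective space, the divisors can be written down directly.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $\PP^d$]
  We keep the notation $\vv_i, \sigma_i$ from the end of
  Section~\ref{sec:bound}, and fix an integer $\kappa > (d+1)(\ell+1)$.  Let $B$
  have all coefficients equal to $\kappa$.  For $0 \leq i \leq d$, obtain $A_i$
  from $B$ by changing the coefficient at $\vv_i$ to $-1$.  For each corner
  $(\sigma,\mm)$ of $Z$, obtain $A_{\sigma,\mm}$ from $B$ by changing the
  coefficient at each $\vv_i \in \sigma$ to $\pair{\mm}{\vv_i}$.  These
  $d + 1 + \type(Z)$ divisors satisfy the hypotheses of Lemma~\ref{lem:kernel}.

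  Suppose that $\uu \neq \zero$ is bad for $Y$, and choose $i$ minimizing
  $\pair{\uu}{\vv_i}$.  This minimum is negative and $\uu \in P_B$, so
  $\uu \in P_{A_i}$.  Hence, $Y$ sees $\uu$ in $A_i$ at some $\sigma_j$.  We have
  $j \neq i$, because $A_i$ agrees with $B$ on $\sigma_i$.  It follows that
  $\pair{\uu}{\vv_i} \geq - \ell - 1$, and that
  $\pair{\uu}{\vv_l} \geq \kappa - \ell$ for any $l \neq i,j$.  Such an $l$
  exists since $d \geq 2$.  Summing over all rays gives the contradiction
  $0 \geq \kappa - \ell - d(\ell+1)$.

  The origin lies in every $P_{A_{\sigma,\mm}}$ and in no $P_{A_i}$.  As
  $\kappa > \ell$, it is not seen in $B$, and it is seen in $A_{\sigma,\mm}$ if
  and only if $\mm \in Y_\sigma$.  Thus it is bad exactly when $Z \subseteq Y$.
\end{proof}

In this construction, the $d+1$ polytopes $P_{A_i}$ serve to cover the lattice
points other than the origin.  To lower the rank, we place $Z$ at very narrow
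cones.  The polytopes attached to the corners then resemble half-spaces near the
origin, and three directions are enough for the polytopes to cover one another's
vertices.  The next lemma makes this precise.

\begin{lemma}
  \label{lem:cones}
  Let $d \geq 2$, $p \geq 1$, and $\ell \geq 0$, and set $q := \max(p,3)$.  There
  exist cones $\rho_1, \dotsc, \rho_p$ generated by bases of $N$, rational rays
  $\rho_{p+1}, \dotsc, \rho_q$, and a lattice simplex $\Delta \subset M_\RR$ with
  the origin in its interior, such that the cones
  $K_\alpha := - \rho_\alpha^\vee$ have the following properties.
  \begin{enumerate}
  \item[\upshape (a)] For $\alpha \neq \beta$, we have
    $\rho_\alpha \cap \rho_\beta = \{ \zero \}$.
  \item[\upshape (b)] Every vertex of $\Delta$, and every nonzero vertex of each
    $\Delta \cap K_\alpha$, lies in the interior of some $K_\beta$.
  \item[\upshape (c)] For $\alpha \leq p$, $\beta \leq q$, and $\ba$ in the
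    interior of $\Delta$, the cone $\rho_\alpha$ is contained in a cone of the
    normal fan of $\Delta \cap (\ba + K_\beta)$.
  \item[\upshape (d)] Suppose that $\alpha \leq p$ and that a nonzero $\uu \in M$
    satisfies $|\pair{\uu}{\vv}| \leq \ell$ for all minimal generators $\vv$ of
    $\rho_\alpha$.  Then, for some $\beta$, we have
    $\pair{\uu}{\vv} \leq - \ell - 2$ for all minimal generators $\vv$ of
    $\rho_\beta$.
  \end{enumerate}
\end{lemma}

\noindent
Here, as dictated by our sign convention, normal fans use outer normals.

\begin{proof}
  Let $\nn_1, \nn_2$ be part of a basis of $N$.  Set $\nn_3 := - \nn_1 - \nn_2$
  and $\nn_\alpha := \nn_1 + \alpha \nn_2$ for $4 \leq \alpha \leq q$.  These
  vectors are primitive, and any two of them span the same plane.  Let
  $\Lambda \subset M_\RR$ be the annihilator of this plane.  Every point outside
  $\Lambda$ is negative on one of $\nn_1, \nn_2, \nn_3$.

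  \emph{The cones.}  For $\alpha > p$, let $\rho_\alpha$ be the ray through
  $\nn_\alpha$.  For $\alpha \leq p$, choose a basis
  $\vv_{\alpha,1}, \dotsc, \vv_{\alpha,d}$ of $N$ such that
  \begin{equation}
    \label{eq:digits}
    \nn_\alpha = \textstyle\sum_{i=1}^d (-\ell-1)^{i-1} \, \vv_{\alpha,i} \, .
  \end{equation}
  This is possible because both $\nn_\alpha$ and the vector of coefficients are
  primitive.  The coefficients take both signs, so there is a lattice point
  $\bc_\alpha \in M \setminus \Lambda$ that vanishes on $\nn_\alpha$ and is
  positive on every $\vv_{\alpha,i}$.  For a positive integer $\gamma$, the map
  $\vv \mapsto \vv + \gamma \pair{\bc_\alpha}{\vv} \nn_\alpha$ is an automorphism
  of $N$.  Let $\rho_\alpha$ be generated by the image of the chosen basis.
  Setting
  $\bar{\vv}_{\alpha,i} := \vv_{\alpha,i} / \pair{\bc_\alpha}{\vv_{\alpha,i}}$, we
  have
  \[
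    \rho_\alpha = \pos ( \nn_\alpha + \gamma^{-1} \bar{\vv}_{\alpha,i} : 1 \leq i \leq d ) \, .
  \]
  We show that all four properties hold for $\gamma \gg 0$.  The generators just
  displayed converge to $\nn_\alpha$, which gives (a).

  The points in (d) have the form
  $\uu = \uu_0 - \gamma \pair{\uu_0}{\nn_\alpha} \bc_\alpha$, where $\uu_0$ runs
  over the finitely many nonzero lattice points with
  $|\pair{\uu_0}{\vv_{\alpha,i}}| \leq \ell$ for all $i$.  The first nonzero
  integer $\pair{\uu_0}{\vv_{\alpha,i}}$ is not divisible by $\ell+1$, so
  \eqref{eq:digits} gives $\pair{\uu_0}{\nn_\alpha} \neq 0$.  Hence,
  $\uu / \gamma$ converges to a nonzero multiple of $\bc_\alpha$, which is
  negative on some $\nn_\beta$.  The values of $\uu$ on the minimal generators of
  $\rho_\beta$ therefore tend to $-\infty$, which gives (d).

  \emph{The simplex.}  For $\alpha \leq p$ and a nonempty proper subset
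  $I \subset \{1, \dotsc, d\}$, let $L_{\alpha,I} \subseteq M_\RR$ be the subspace
  on which the $\bar{\vv}_{\alpha,i}$ with $i \in I$ all agree.  By
  \eqref{eq:digits}, the vector $\nn_\alpha$ is not in the span of the
  differences of these $\bar{\vv}_{\alpha,i}$.  The functional $\bc_\alpha$ kills
  these differences and $\nn_\alpha$, but it does not lie in $\Lambda$.  It
  follows that $\dim (L_{\alpha,I} \cap \Lambda) = d - |I| - 1$.

  Let $\Delta$ be defined by the inequalities $\pair{\uu}{\bt_k} \leq 1$, where
  $\bt_0, \dotsc, \bt_d \in N_\QQ$ positively span $N_\RR$.  By choosing these
  vectors generally, we may assume that
  \begin{itemize}
  \item no point of $L_{\alpha,I} \cap \Lambda$ lies on $d - |I|$ facets of
    $\Delta$, and
  \item any $d$ vectors consisting of one or two of the $\nn_\alpha$, together
    with some of the $\bt_k$, are linearly independent.
  \end{itemize}
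  After dilating, $\Delta$ is a lattice simplex.  It does not depend on $\gamma$.

  Let $\Gamma$ be the set of points in $\Delta$ that, for some $\alpha$ and $I$,
  lie in $L_{\alpha,I}$ and on at least $d - |I|$ facets.  This set is compact,
  independent of $\gamma$, and disjoint from $\Lambda$.  For $\gamma \gg 0$, it is
  therefore covered by the interiors of $K_1, K_2, K_3$.  Taking $|I| = 1$ shows
  that $\Gamma$ contains the edges of $\Delta$.  Hence, it contains the vertices
  of $\Delta$, and those of $\Delta \cap K_\alpha$ for $\alpha > p$.  Now let
  $\zz$ be a nonzero vertex of $\Delta \cap K_\alpha$ with $\alpha \leq p$, and
  let $I$ index the generators of $\rho_\alpha$ vanishing at $\zz$.  The subset
  $I$ is proper, and $\zz$ lies on at least $d - |I|$ facets of $\Delta$.  Either
  $I$ is empty and $\zz$ is a vertex of $\Delta$, or $\zz \in L_{\alpha,I}$.  In
  both cases $\zz \in \Gamma$, which gives (b).

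  When $\beta = \alpha$, property (c) holds because $\rho_\alpha$ is the normal
  cone at the vertex $\ba$.  Let $\beta \neq \alpha$.  The rays of the normal fan
  are generated by some of the $\bt_k$ and some generators of $\rho_\beta$.  By
  Carath\'eodory's theorem, its nonmaximal cones are covered by the cones
  generated by $d-1$ of the $\bt_k$, and the cones generated by $\rho_\beta$ and
  $d-2$ of the $\bt_k$.  For each of these finitely many cones, linear
  independence provides a functional that vanishes on the relevant $\bt_k$, is
  positive on $\nn_\alpha$, and, in the second case, is negative on $\nn_\beta$.
  For $\gamma \gg 0$, it is positive on $\rho_\alpha \setminus \{\zero\}$ and
  nonpositive on the given cone.  Thus the connected set
  $\rho_\alpha \setminus \{\zero\}$ avoids all nonmaximal cones, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} in general]
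  Fix cones and a simplex as in Lemma~\ref{lem:cones}.

  \emph{The variety.}  The polytopes $\Delta \cap (\ba + K_\beta)$, where $\ba$ is
  a rational interior point of $\Delta$, have only finitely many normal fans.
  Their common refinement is the normal fan of a Minkowski sum.  Each
  $\rho_\alpha$ is a cone in the normal fan of $\Delta \cap K_\alpha$.  By (c), it
  remains a cone in the common refinement.  Theorem~11.1.9 in \cite{CLS} provides
  a smooth projective refinement $\Sigma$ that retains every smooth cone, and in
  particular all the $\rho_\alpha$.  Let $X$ be its toric variety, and embed the
  $\alpha$-th component of $Z$ in the chart $U_{\rho_\alpha} \cong \mathbb{A}^d$.

  \emph{The divisors.}  Let $J$ consist of the pairs $(\alpha, \mm)$ such that
  $(\rho_\alpha, \mm)$ is a corner of $Z$, together with one pair $(\alpha,\mm)$
  for each $p < \alpha \leq q$, in which $\mm \in M$ takes the value $-1$ on the
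  minimal generator of $\rho_\alpha$.  Every $\alpha \leq q$ occurs in $J$, and
  $|J| - 1 = \type(Z) + 2 - \min(p,3)$.

  Choose an invariant divisor $H$ so ample that $(H - F) \cdot C \geq \ell$ for
  all invariant curves $C$ and all invariant $\RR$-divisors $F$ with coefficients
  in $[0,1]$.  For $j = (\alpha,\mm) \in J$, choose $\ba_j \in M$ such that
  $\pair{\ba_j}{\vv} = \pair{\mm}{\vv} - H(\vv)$ for the minimal generators $\vv$
  of $\rho_\alpha$.  Let $\kappa$ be a large integer, so that each
  $\ba_j / \kappa$ is interior to $\Delta$.  Write $h(\vv)$, $h_\alpha(\vv)$, and
  $h_{j,\kappa}(\vv)$ for the maxima of $\vv$ on $\Delta$, on
  $\Delta \cap K_\alpha$, and on $\Delta \cap (\ba_j/\kappa + K_\alpha)$
  respectively.  For each ray generator $\vv$ of $\Sigma$, set
  \[
    B(\vv) := \kappa \, h(\vv) + H(\vv) \qquad \text{and} \qquad
    A_j(\vv) := \lfloor \kappa \, h_{j,\kappa}(\vv) \rfloor + H(\vv) \, .
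  \]
  We have $A_j \leq B$.  The function $h_{j,\kappa}$ is convex and is linear on
  the cones of $\Sigma$, so it defines a nef $\QQ$-divisor.  The choice of $H$
  then gives $\mu\bigl( \cO_X(A_j) \bigr) \geq \ell$.  Since
  $\Delta \cap K_\alpha$ has nonempty interior, $A_j(\vv) / \kappa$ converges to
  $h_\alpha(\vv)$ as $\kappa \to \infty$.  We need two further properties, for
  each $j = (\alpha,\mm) \in J$ and each ray generator $\vv$.
  \begin{enumerate}
  \item[(1)] If $\vv \in \rho_\alpha$, then $A_j(\vv) = \pair{\mm}{\vv}$.
    Otherwise, $A_j(\vv) \to \infty$.
  \item[(2)] If $\zz \in \Delta$ is interior to $K_\alpha$, then either
    $\pair{\zz}{\vv} < h_\alpha(\vv)$, or $A_j(\vv) = B(\vv)$ for all
    $\kappa \gg 0$.
  \end{enumerate}
  The first part of (1) follows from the choice of $\ba_j$, and the second holds
  because $h_\alpha$ is positive outside $\rho_\alpha$.  For (2), suppose that
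  $\pair{\zz}{\vv} = h_\alpha(\vv)$.  The point $\zz$ is then a local, and hence
  global, maximum for $\vv$ on $\Delta$.  For $\kappa \gg 0$, it lies in
  $\ba_j/\kappa + K_\alpha$, so $h_{j,\kappa}(\vv)$ equals the integer $h(\vv)$.

  By (b), each vertex $\zz$ of $\Delta$ is interior to some $K_\alpha$, so its
  normal cones in $\Delta$ and in $\Delta \cap K_\alpha$ coincide.  Thus $\Sigma$
  refines the normal fan of $\Delta$.  By (2), some $A_j$ agrees with $B$ on all
  rays in the normal cone at $\zz$.  Therefore, Lemma~\ref{lem:kernel} applies for
  $\kappa \gg 0$.

  \emph{The bad points.}  There are only finitely many invariant $Y$ of order at
  most $\ell+1$.  Suppose that one of them has a nonzero bad point $\uu_\kappa$
  for infinitely many $\kappa$.  Passing to a subsequence, we may assume that $Y$
  sees $\uu_\kappa$ in $A_j$ at $\sigma$, where $j = (\alpha,\mm)$ and $\sigma$
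  are fixed.  For the rays of $\sigma$, the differences
  $A_j(\vv) - \pair{\uu_\kappa}{\vv}$ lie between $0$ and $\ell$.  Hence,
  $\uu_\kappa / \kappa$ converges to the vertex $\zz$ of $\Delta \cap K_\alpha$
  whose normal cone contains $\sigma$.

  Assume first that $\zz \neq \zero$.  By (b), there is $j' = (\beta,\mm') \in J$
  with $\zz$ interior to $K_\beta$.  By (2), each ray satisfies either
  $A_{j'}(\vv) - \pair{\uu_\kappa}{\vv} \to \infty$, or $A_{j'}(\vv) = B(\vv)$ for
  $\kappa \gg 0$.  Since $\uu_\kappa \in P_B$, it follows that
  $\uu_\kappa \in P_{A_{j'}}$ for $\kappa \gg 0$.  Being bad, $\uu_\kappa$ is seen
  in $A_{j'}$ at some cone, and all rays of this cone must be of the second kind.
  Thus $Y$ sees $\uu_\kappa$ in $B$, which is a contradiction.

  Assume next that $\zz = \zero$.  As $d \geq 2$, this forces $\alpha \leq p$ and
  $\sigma = \rho_\alpha$.  For the generators $\vv$ of $\rho_\alpha$, we have
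  $0 \leq \pair{\mm}{\vv} \leq \ell$, so (1) gives
  $|\pair{\uu_\kappa}{\vv}| \leq \ell$.  We may therefore assume that
  $\uu_\kappa = \uu$ is constant.  Choose $\beta$ as in (d), and choose
  $j' = (\beta,\mm') \in J$.  For $\kappa \gg 0$, property (1) yields
  $A_{j'}(\vv) - \pair{\uu}{\vv} \geq \ell+1$ for every ray of $\Sigma$.  Hence,
  $\uu$ lies in $P_{A_{j'}}$ without being seen in $A_{j'}$, which is again a
  contradiction.

  Thus, for $\kappa \gg 0$, only the origin can be bad.  It is not seen in $B$,
  because every $B(\vv)$ tends to infinity.  By (1), it lies in
  $P_{A_{(\alpha,\mm)}}$ if and only if $\alpha \leq p$, and in that case it is
  seen if and only if $\mm \in Y_{\rho_\alpha}$.  Hence, the origin is bad
  exactly when $Z \subseteq Y$, and Remark~\ref{rem:enough} completes the proof.
\end{proof}

When the rank is unrestricted, the variety can be prescribed as well.  The next
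construction generalizes Example~\ref{exa:plane}.

\begin{proposition}
  \label{pro:universal}
  Assume that $X$ is projective and $d \geq 2$.  Let $\mathcal{Z}$ be a nonempty
  finite family of invariant finite subschemes that is closed under taking
  invariant subschemes.  There is a toric vector bundle on $X$ that separates an
  invariant finite subscheme $Y$ if and only if $Y \in \mathcal{Z}$.
\end{proposition}

\begin{proof}
  Let $\ell$ be the largest length of a member of $\mathcal{Z}$.  The minimal
  invariant finite subschemes outside $\mathcal{Z}$ have length at most $\ell+1$,
  so they are finite in number.  For each such $Z$, we construct a bundle that
  separates an invariant $Y$ of order at most $\ell+1$ if and only if
  $Z \not\subseteq Y$.  The direct sum of these bundles has the required
  property.

  For each corner $(\sigma,\mm)$ of $Z$, take the structure sheaf of the
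  subscheme at $x_\sigma$ whose nonzero monomials are the divisors of $\chi^\mm$.
  Linearize it so that $\chi^\mm$ has weight zero, and let $\cG$ be the direct sum
  of these sheaves.  Let $W \subset H^0(X,\cG)$ be the invariant hyperplane on
  which the coefficients of the monomials $\chi^\mm$ sum to zero.  The map
  $W \to H^0(Y,\cG|_Y)$ fails to be surjective if and only if
  $H^0(X, \cI_Y \cG) \subseteq W$.  For invariant $Y$, this happens exactly when
  $Z \subseteq Y$.

  Fix an ample line bundle $\cL$; below, each copy of a power of $\cL$ carries a
  suitable linearization.  Extend $W \otimes \cO_X \to \cG$ to an equivariant
  surjection $\cF \to \cG$, where $\cF$ is the sum of $W \otimes \cO_X$ and
  copies of $\cL^{-1}$.  For some $a \geq 1$, a sum $\cK$ of copies of $\cL^{-a}$
  maps equivariantly onto its kernel.  The monomial sections of $\cL^{a+\ell}$
  embed $\cK$ as an equivariant subbundle in a sum $\cA$ of copies of $\cL^\ell$.
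  Hence, $\cE := \coker(\cK \to \cF \oplus \cA)$ is a toric vector bundle, and
  there is an exact sequence $\cA \to \cE \to \cG \to 0$.

  Kodaira vanishing holds on smooth projective toric varieties in every
  characteristic; see \cite{Mustata}.  As $d \geq 2$, it gives $H^1(X,\cK) = 0$.
  Therefore, the image of $H^0(X,\cE)$ in $H^0(X,\cG)$ equals that of
  $H^0(X,\cF)$, namely $W$.  Since $\cA$ separates $Y$, we conclude that $\cE$
  separates $Y$ if and only if $W$ surjects onto $H^0(Y,\cG|_Y)$.
\end{proof}

\section{Comparing Notions of Higher-Order Positivity}
\label{sec:compare}

\noindent
We finish by deducing the three corollaries.  Suppose that
$\mu(\cE) \geq \ell$ and that $\cE$ is not $\ell$-jet ample.
Lemma~\ref{lem:limit} then produces an obstruction of order at most $\ell+1$, to
which Theorem~\ref{thm:bound} applies.  The same lemma extends the properties of
the bundles in Section~\ref{sec:sharp} from invariant subschemes to arbitrary
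ones.

\begin{proof}[Proof of Corollary~\ref{cor:points}]
  Suppose that $\cE$ separates the stated invariant subschemes.  By
  Lemma~\ref{lem:standard}, we have $\mu(\cE) \geq \ell$.  An obstruction $Z$ of
  order at most $\ell+1$ would satisfy $p(Z) \leq \type(Z) \leq r+1$, so there is
  none.  For the second part, we may assume that $\ell \geq p-1$.  Apply
  Theorem~\ref{thm:sharp} to $p$ reduced points.  The required rank is $2$ when
  $p = 2$, and it is $p-1$ when $p \geq 3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:very}]
  The case $r = 1$ follows directly from Theorem~\ref{thm:bound}, so assume that
  $t := r-1 \geq 1$.  We first show that $\nu_t(k)/(k+1)$ is nondecreasing in
  $k$.  Consider $t$ monomials of degree $k$ with $\nu_t(k)$ divisors in total.
  Sorting these divisors by the exponent of $y_1$ gives at most $k+1$ classes,
  and the class with exponent zero is a largest one.  Multiplying all $t$
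  monomials by $y_1$ increases the number of divisors by the size of this class.
  Hence, $\nu_t(k+1) \geq \frac{k+2}{k+1} \, \nu_t(k)$.  In particular,
  $\nu_t(\ell) \geq \ell+1$.

  Let $\cE$ be $\bigl( \nu_t(\ell)-1 \bigr)$-very ample, so that
  $\mu(\cE) \geq \ell$.  Suppose that $Z$ is an obstruction of order at most
  $\ell+1$, with $p$ connected components of orders $k_1, \dotsc, k_p$.  Every
  component has a corner, so Theorem~\ref{thm:bound} shows that each component
  has at most $r - 2 + \min(p,3) - (p-1) \leq t$ corners.  The length of $Z$ is
  therefore at most
  \[
    \sum_{i=1}^p \nu_t(k_i - 1) \leq \sum_{i=1}^p \frac{k_i}{\ell+1} \, \nu_t(\ell)
    \leq \nu_t(\ell) \, .
  \]
  Thus $\cE$ separates $Z$, which is a contradiction.

  For optimality, take a monomial subscheme $Z \subset \mathbb{A}^d$ of order
  $\ell+1$, type at most $t$, and length $\nu_t(\ell)$.
  Theorem~\ref{thm:sharp} gives a bundle of rank $r$ for which $Z$ is the only
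  obstruction of order at most $\nu_t(\ell)$.  This bundle does not separate
  $\ell$-jets, but it separates every subscheme of length less than
  $\nu_t(\ell)$.  The last assertion follows from $\nu_t(1) = 1 + \min(d,t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
  Let $\cE$ have rank $r \leq d+1$ on $\PP^d$.  By Theorem~\ref{thm:bound}, every
  obstruction of order at most $\mu(\cE)+1$ has type one, so it has a single
  point.  This proves (A).  A subscheme of type one and order at most two has
  length at most two, so very ampleness implies $1$-jet ampleness.  Together with
  (A), this proves (B).

  For $r \geq d+2$, apply Theorem~\ref{thm:sharp} to two subschemes of type two
  in $\PP^d$.  A pair of reduced fixed points gives a bundle that separates
  $\ell$-jets, for any prescribed $\ell \geq 1$, but is not very ample.  The
  staircase $\{ \zero, \ww_{\sigma,1}, \ww_{\sigma,2} \}$ gives a very ample
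  bundle that does not separate $1$-jets.

  On an arbitrary projective $X$, apply Proposition~\ref{pro:universal} twice:
  once to the invariant subschemes of order at most $\ell+1$ with at most one
  point, and once to the invariant subschemes of length at most two.
\end{proof}

\end{document}
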